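\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[twoside,left=3.66cm,right=3.66cm,bottom=3cm,top=2.66cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{nthm}{Theorem}[section]
\newtheorem{nprop}[nthm]{Proposition}
\newtheorem{nlemma}[nthm]{Lemma}
\newtheorem*{notbirational}{Theorem \ref{thm:main}}

\title[Linear syzygies and the birational Torelli problem]{Linear syzygies and the birational Torelli problem for Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two general translates of $\Gr(2,5) \subset \PP^{9}$ meet in a Calabi--Yau 3-fold $X$, and their projective duals meet in a second one, $Y$. Ottem--Rennemo and Borisov--C\u{a}ld\u{a}raru--Perry disproved the birational Torelli statement for Calabi--Yau 3-folds by showing that $X$ and $Y$ are not birational. We give a short proof of this theorem. The two Grassmannians are recovered from $X$ as the locus where its matrix of linear syzygies drops rank, and a count of parameters, based on one lemma of linear algebra, shows that this pair is not projectively equivalent to the dual pair.
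\end{abstract}
\maketitle

\section{Introduction}
Put $V = \CC^{5}$ and $W = \wedge^{2}V$, and write $\Gr \subset \PP(W) = \PP^{9}$ for the Pl\"ucker embedded $\Gr(2,5)$. The basis $\{e_{i} \wedge e_{j}\}_{i<j}$ identifies $W$ with $W^{\vee}$. In these coordinates $\Gr$ is its own projective dual, and for $g \in \PGL(W)$ the dual of $g\Gr$ is $g^{-t}\Gr$, where $g^{-t} = (g^{t})^{-1}$. This note concerns the two intersections
\[
X_{g} = \Gr \cap g\Gr, \qquad Y_{g} = \Gr \cap g^{-t}\Gr = X_{g^{-t}}.
\]
By Kleiman's transversality theorem, both are transverse for $g$ in a dense open set $U \subset \PGL(W)$, and they are then Calabi--Yau 3-folds.

We give a new proof of the following theorem, due to Ottem--Rennemo \cite[Thm.~4.1]{OR} and, independently, to Borisov--C\u{a}ld\u{a}raru--Perry \cite[Thm.~1.2]{BCP}. The bound on the codimension is a by-product of the method.

\begin{notbirational}
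If $g$ is general, then $X_{g}$ is not birational to $Y_{g}$. More precisely, the $g \in U$ for which $X_{g}$ and $Y_{g}$ are birational lie in a closed subset of codimension at least $5$.
\end{notbirational}

\subsection{The Torelli problem}
For $g \in U$, the 3-folds $X_{g}$ and $Y_{g}$ belong to one connected smooth family. They are derived equivalent by homological projective duality \cite{JLX, KP}, and an observation of Addington then identifies their polarised Hodge structures on $H^{3}(-,\ZZ)$; see \cite[footnote p.~857]{ADM} and \cite[Prop.~2.1]{OR}. So by Theorem \ref{thm:main}, the deformation class and the Hodge structure of a Calabi--Yau 3-fold do not determine its birational class. These two equivalences explain the interest of the theorem; we neither use nor reprove them.

\subsection{Earlier proofs}
As in \cite{OR} and \cite{BCP}, a standard argument first shows that a birational map $X_{g} \dashrightarrow Y_{g}$ is linear. The work lies in two further claims:
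\begin{enumerate}
\item The subvariety $X_{g} \subset \PP^{9}$ determines the unordered pair $\{\Gr, g\Gr\}$.
\item For general $g$, this pair is not projectively equivalent to $\{\Gr, g^{-t}\Gr\}$.
\end{enumerate}

Ottem and Rennemo prove (1) by studying singular pencils of quadrics through $X_{g}$, which leads to a case analysis on an incidence variety. For (2) they construct two invariant functions on $\PGL(W)$, one from an explicit tensor and one from a plethysm computed in Macaulay2. Borisov, C\u{a}ld\u{a}raru and Perry deduce (1) from the stability of the normal bundles of the Grassmannians restricted to $X_{g}$, checked by Borel--Weil--Bott. For (2) they compare traces of involutions on a tangent space of the moduli stack.

Manivel \cite{Man} combines these methods to treat the spinor tenfold, and replaces the machine computation by an argument with spherical varieties; Rampazzo \cite{Ram} applies that argument to Grassmannians. Kapustka and Rampazzo \cite{KR} reach the theorem through a degenerate pair, using stability, Borel--Weil--Bott and the Matsusaka--Mumford theorem.

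\subsection{The present proof}
None of these tools is needed here. For (1), we observe that the linear syzygies among the ten quadrics containing $X_{g}$ form a block diagonal matrix, whose two blocks drop rank exactly along the two Grassmannians. For (2), we count parameters: the $g \in \GL(W)$ for which the two pairs are equivalent depend on at most $25 + 25 + 45 < 100$ of them.

Several ingredients come from elsewhere. The overall outline and the use of Sommese's theorem to find $\Pic(X_{g})$ follow \cite{OR}. The resolution in Lemma \ref{lem:resolution} also appears there, where it serves to prove a cohomology vanishing. Our proof of that lemma rests on the description of $X_{g}$ as a linear section of a join, for which see \cite{IIM}. Finding an ambient variety from the linear syzygies of a subvariety is a familiar idea in the theory of canonical curves \cite{Sch}. Finally, matrix equations such as the one in Lemma \ref{lem:linear} have been solved completely using canonical forms \cite{DD, DDGMR}; we need only an upper bound, which we prove directly. We are not aware of an earlier proof of (1) by syzygies, or of (2) by a direct count of parameters.

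\section{Two standard facts about $X_{g}$}
Throughout this section $g \in U$ and $X = X_{g}$. Since $U$ is stable under $g \mapsto g^{-t}$, everything applies to $Y_{g}$ as well. From now on we represent elements of $\PGL(W)$ by matrices in $\GL(W)$.

Let $R = \CC[x_{ij}]$ be the homogeneous coordinate ring of $\PP(W)$, and let $A = (x_{ij})$ be the generic skew-symmetric $5 \times 5$ matrix. For $x \in \PP(W)$ we have
\begin{equation}
\label{eqn:rank}
\rk A(x) = \begin{cases} 2 & \text{if } x \in \Gr, \\ 4 & \text{if } x \notin \Gr. \end{cases}
\end{equation}
The ideal $I$ of $\Gr$ is generated by the five $4 \times 4$ Pfaffians of $A$, and $R/I$ has the Buchsbaum--Eisenbud resolution \cite{BE}
\[
F \colon \quad 0 \to R(-5) \to R(-3)^{5} \xrightarrow{\ A\ } R(-2)^{5} \to R.
\]
Substituting $g^{-1}x$ for $x$ gives the corresponding objects $I_{g}$, $A_{g}$ and $F_{g}$ for $g\Gr$.

\begin{nlemma}
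\label{lem:resolution}
The homogeneous ideal of $X$ is $J = I + I_{g}$, and $F \otimes_{R} F_{g}$ is a free resolution of $R/J$. The restriction map $R_{1} \to H^{0}(X, \cO_{X}(1))$ is an isomorphism.
\end{nlemma}
\begin{proof}
The ring $B = R/I \otimes_{\CC} R/I_{g}$ has dimension $14$. Over the polynomial ring $R \otimes_{\CC} R$ in $20$ variables it has the free resolution $F \otimes_{\CC} F_{g}$ of length $6$, so it is Cohen--Macaulay. Its quotient by the ten linear forms $x_{ij} \otimes 1 - 1 \otimes x_{ij}$ is $R/J$, which has dimension $\dim X + 1 = 4$. These forms are therefore a regular sequence on $B$. It follows that $R/J$ has depth $4$, and that reducing $F \otimes_{\CC} F_{g}$ modulo these forms gives a resolution $F \otimes_{R} F_{g}$ of $R/J$.

As the depth is at least $2$, the map $R/J \to \bigoplus_{n} H^{0}(X, \cO_{X}(n))$ is an isomorphism. Together with $J_{1} = 0$, this gives the other assertions.
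\end{proof}

\begin{nlemma}
\label{lem:picard}
The 3-fold $X$ is connected, $\omega_{X}$ is trivial, and $\Pic(X) = \ZZ \cdot \cO_{X}(1)$.
\end{nlemma}
\begin{proof}
Since $\omega_{\Gr} = \cO(-5)$, the normal bundle of $g\Gr$ in $\PP^{9}$ has determinant $\cO(5)$. It restricts to the normal bundle of $X$ in $\Gr$, so $\omega_{X} \cong \cO_{X}$ by adjunction.

Sommese's Lefschetz theorem \cite[Corollary in the introduction]{Som} states that for smooth connected closed subvarieties $M, N \subset \PP^{n}$, the pair $(M, M \cap N)$ is $k$-connected, where $k = \min(\dim M, \dim N + 1) - \operatorname{codim} N$. So $(\Gr, X)$ is $3$-connected, and $H^{j}(\Gr, \ZZ) \to H^{j}(X, \ZZ)$ is bijective for $j \le 2$. Thus $X$ is connected and $H^{1}(X,\ZZ) = 0$. Hence $c_{1}$ embeds $\Pic(X)$ in $H^{2}(X,\ZZ)$, which is freely generated by $c_{1}(\cO_{X}(1))$.
\end{proof}

\section{There is no birational map from $X_{g}$ to $Y_{g}$}
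We first deduce the theorem from two propositions, which are proved in the subsections below.

\begin{nthm}
\label{thm:main}
If $g$ is general, then $X_{g}$ is not birational to $Y_{g}$. More precisely, the $g \in U$ for which $X_{g}$ and $Y_{g}$ are birational lie in a closed subset of codimension at least $5$.
\end{nthm}
\begin{proof}
Let $g \in U$, and let $\varphi \colon X_{g} \dashrightarrow Y_{g}$ be birational. Both varieties are smooth and projective with trivial canonical bundle, so $\varphi$ is an isomorphism between open sets whose complements have codimension at least $2$ \cite[Sec.~3.8]{KM}. It therefore identifies the Picard groups, and the spaces of sections of corresponding line bundles. By Lemma \ref{lem:picard}, on either side $\cO(1)$ is the only generator of the Picard group with non-zero sections, so $\varphi^{*}\cO(1) \cong \cO(1)$. By the last assertion of Lemma \ref{lem:resolution}, $\varphi$ is then induced by some $h \in \GL(W)$, and $hX_{g} = Y_{g}$.

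Proposition \ref{prop:syzygies} now gives an equality of unordered pairs
\begin{equation}
\label{eqn:pairs}
\{h\Gr,\ hg\Gr\} = \{\Gr,\ g^{-t}\Gr\}.
\end{equation}
By Proposition \ref{prop:count}, the set of $g$ for which such an $h$ exists has closure of codimension at least $5$ in $\GL(W)$. This set is stable under scaling, so the same holds in $\PGL(W)$.
\end{proof}

\subsection{The linear syzygies of $X_{g}$ determine the two Grassmannians}
Let $Z \subset \PP(W)$ be a subvariety with homogeneous ideal $J$. Its space of linear syzygies is
\[
K_{Z} = \ker(R_{1} \otimes J_{2} \to R_{3}).
\]
For $x \in W \setminus \{0\}$, let $r_{Z}(x)$ be the rank of the evaluation map
\[
K_{Z} \to J_{2}, \qquad \sum l_{i} \otimes q_{i} \mapsto \sum l_{i}(x) q_{i}.
\]
This defines a function $r_{Z}$ on $\PP(W)$. The definition involves no choices, so $r_{hZ}(hx) = r_{Z}(x)$ for all $h \in \GL(W)$.

\begin{nprop}
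\label{prop:syzygies}
For $g \in U$ we have
\[
\Gr \cup g\Gr = \{x \in \PP(W) \mid r_{X_{g}}(x) < 8\}.
\]
In particular, any $h \in \GL(W)$ with $hX_{g} = Y_{g}$ satisfies \eqref{eqn:pairs}.
\end{nprop}
\begin{proof}
By Lemma \ref{lem:resolution}, the ideal $J$ of $X_{g}$ has a presentation
\[
R(-3)^{10} \oplus R(-4)^{25} \to R(-2)^{10} \to J \to 0,
\]
in which the summand $R(-3)^{10}$ maps by the matrix
\[
\begin{pmatrix} A & 0 \\ 0 & A_{g} \end{pmatrix}.
\]
In degree $2$, this says that the ten Pfaffians form a basis of $J_{2}$. In degree $3$, it says that the columns of the matrix span $K_{X_{g}}$. Hence
\[
r_{X_{g}}(x) = \rk A(x) + \rk A(g^{-1}x),
\]
and the first claim follows from \eqref{eqn:rank}.

If $hX_{g} = Y_{g}$, then the first claim, applied to $g$ and to $g^{-t}$, gives $h\Gr \cup hg\Gr = \Gr \cup g^{-t}\Gr$. Taking irreducible components gives \eqref{eqn:pairs}.
\end{proof}

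\subsection{A general pair of Grassmannians is not equivalent to its dual}
Let $H \subset \GL(W)$ be the stabiliser of $\Gr$. Since $\operatorname{Aut}(\Gr) = \PGL(V)$ \cite{Chow}, we have
\[
H = \{\wedge^{2}\beta \mid \beta \in \GL(V)\}.
\]
So $H$ has dimension $25$ and is closed under transposition. Moreover, \emph{$H$ contains no skew-symmetric matrix}. Indeed, the kernel of $\GL(V) \to H$ is $\{\pm 1\}$, so $\wedge^{2}\beta^{t} = -\wedge^{2}\beta$ would give $\beta^{t} = \lambda\beta$ with $\lambda^{2} = -1$, and transposing again would give $\beta = -\beta$.

\begin{nlemma}
\label{lem:linear}
For a $10 \times 10$ matrix $c$, let $L_{c}$ be the vector space of $10 \times 10$ matrices $m$ with $m^{t} = cm$. Then $\dim L_{1} = 55$, and $\dim L_{c} \le 45$ if $c \neq 1$.
\end{nlemma}
\begin{proof}
The space $L_{1}$ consists of the symmetric matrices. Suppose that $r = \rk(1-c) \ge 1$, and consider the linear map on $L_{c}$ given by
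\[
m \mapsto m - m^{t} = (1-c)m.
\]
Its image consists of skew-symmetric matrices with columns in $\im(1-c)$, so it lies in $\wedge^{2} \im(1-c)$. Its kernel consists of symmetric matrices with columns in $\ker(1-c)$, so it lies in $\Sym^{2}\ker(1-c)$. Therefore
\[
\dim L_{c} \le \binom{r}{2} + \binom{11-r}{2} = 45 - (r-1)(10-r) \le 45. \qedhere
\]
\end{proof}

\begin{nprop}
\label{prop:count}
The $g \in \GL(W)$ for which some $h \in \GL(W)$ satisfies \eqref{eqn:pairs} lie in a closed subset of dimension at most $95$.
\end{nprop}
\begin{proof}
There are two ways of matching the pairs.

\emph{Case 1}, $h\Gr = \Gr$ and $hg\Gr = g^{-t}\Gr$: Here $h$ and $b = g^{t}hg$ belong to $H$, so $g$ lies in the projection to $\GL(W)$ of
\[
Z_{1} = \{(h,b,g) \in H \times H \times \GL(W) \mid g^{t}hg = b\}.
\]
A non-empty fibre of $Z_{1} \to H \times H$ is a coset of the group $\{u \mid u^{t}bu = b\}$, whose Lie algebra is $\{\xi \mid \xi^{t}b + b\xi = 0\}$. The map $\xi \mapsto b^{t}\xi$ embeds this Lie algebra in $L_{c}$ with $c = -bb^{-t}$, because $(b^{t}\xi)^{t} = -b\xi = c\,(b^{t}\xi)$. As $b$ is not skew-symmetric, we have $c \neq 1$. Lemma \ref{lem:linear} gives $\dim Z_{1} \le 25 + 25 + 45 = 95$.

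\emph{Case 2}, $h\Gr = g^{-t}\Gr$ and $hg\Gr = \Gr$: Here $a = g^{t}h$ and $b = hg$ belong to $H$, and hence so does $a^{t}b^{-1} = h^{t}h^{-1}$. Put
\[
Z_{2} = \{(c,h) \in H \times \GL(W) \mid h^{t} = ch\}.
\]
Then $g$ lies in the image of the map $Z_{2} \times H \to \GL(W)$ sending $(c,h,b)$ to $h^{-1}b$. The fibre of $Z_{2}$ over $c \in H$ is contained in $L_{c}$, so Lemma \ref{lem:linear} gives $\dim Z_{2} \le \max(25 + 45,\, 55) = 70$. Thus $\dim(Z_{2} \times H) \le 95$.

The closure of the union of the images of $Z_{1}$ and $Z_{2} \times H$ is the required subset.
\end{proof}

\section{Further remarks}
If $g$ is symmetric, then $gY_{g} = g\Gr \cap \Gr = X_{g}$. This is an instance of Case 2 above, with $h = g^{-1}$ and $c = 1$. The estimates in Proposition \ref{prop:count} are generous, and one may ask for the irreducible components of the locus where $X_{g} \cong Y_{g}$, and for their dimensions. By Proposition \ref{prop:syzygies}, this locus is exactly the set of $g \in U$ for which \eqref{eqn:pairs} has a solution. The question is therefore one about bilinear forms, to which the exact formulas of \cite{DD, DDGMR} could be applied.

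\end{document}
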